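\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\sumd}{\sideset{}{^*}\sum}

\begin{document}

\title[Orthogonal and symplectic $n$-level densities: short proofs]{Short proofs of the orthogonal and symplectic $n$-level density formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mason and Snaith wrote the $n$-level densities of eigenangles for $SO(2N)$ and $USp(2N)$ in a form that carries over to families of $L$-functions, where it follows from the Ratios Conjectures and includes the lower order terms. Their proof rests on a residue identity and a double induction over principal value integrals. In this paper we prove their four density theorems without either step. For matrices the formula comes from comparing two Cauchy determinants. This argument needs no Ratios Theorem and no contour integral, and it holds for every $n$, every $N$ and every integrable test function. For $L$-functions we use divided differences to write the sum over distinct zeros as a single multiple integral, whose main term has no poles.
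\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The $n$-level densities of the classical compact groups are determinants. Katz and Sarnak \cite{KS} predict the same determinants for low-lying zeros of $L$-functions in the scaling limit, but the lower order terms are arithmetic and are not expected to fit this shape. Conrey and Snaith \cite{CS08} found another formula for $U(N)$ which does have an exact counterpart for the Riemann zeta function. Mason and Snaith \cite{MS} did the same for $SO(2N)$ and $USp(2N)$, and for two families of $L$-functions with these symmetries. Their formula is well suited to test functions with restricted Fourier support \cite{MS2}.

The proof in \cite{MS} starts from a sum over \emph{all} $n$-tuples of zeros. This is written as a contour integral, and the Ratios Theorem \cite{CFS} or Conjecture \cite{CFZ} replaces the averaged integrand by an explicit function $J^*$. The residues of $J^*$ are found by a case analysis (properties P1--P4, R1 and R2), which for elliptic curves needs four further lemmas. The contours are then moved onto the poles one at a time, and a double induction shows that the half residues account for the tuples with a repeated index. A last argument shows that the resulting density is regular. The recent function field version of Andrade and Shamesaldeen \cite{AS} takes the same route, and we know of no shorter proof in the literature.

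It is natural to ask whether the repeated indices and the poles, which cancel in the end, need to appear at all. We show that they do not. The main theorem of \cite{MS}, on $SO(2N)$, is Theorem~\ref{thm:O} below, and its proof is complete within Section~\ref{sec:O}. The symplectic version is Theorem~\ref{thm:S}. The two results on $L$-functions are proved together as Theorem~\ref{thm:L}. As in \cite{MS}, they are conditional on the Grand Riemann Hypothesis and the Ratios Conjecture.

\subsection{Background to the Method}

Several ingredients have earlier sources. The differentiation in Lemma~\ref{lem:gen} is that of \cite{CS08,MS}; it is the one calculation from their proofs that we keep, and we give it in full. That an average of ratios, multiplied by a Cauchy determinant, is again a determinant goes back to Fyodorov and Strahov \cite{FS} and Borodin and Strahov \cite{BS}; see \cite{BL} for a general form. In \cite[Section 2.8]{BS} such an identity is used to recover correlation functions. Basor and Conrey \cite{BC} recognise the individual terms of the Ratios Theorem as Cauchy determinants, and Bogomolny and Keating \cite{BK} start from the determinantal formula in their heuristic for the Riemann zeros. Section~\ref{sec:O} applies this circle of ideas to $J^*$.

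For $L$-functions we divide out each zero once it has been chosen. This is the device behind Cauchy's method for symmetric functions of the roots of a polynomial \cite{Cau}, and Borchardt's generating function \cite{Bor} is a related formula for sums over distinct roots. The observation we add is that the division produces a Vandermonde factor which cancels the poles in the Ratios Conjecture, while the other terms it produces are odd and integrate to zero. We also use the cancellation of poles in a symmetrised sum, familiar from \cite{CFKRS}.

Sections \ref{sec:O} and \ref{sec:S} treat orthogonal and symplectic matrices. Section~\ref{sec:L} introduces the two families of $L$-functions, and Section~\ref{sec:Z} derives their $n$-level densities. Section~\ref{sec:ex} writes out the cases $n=1$ and $n=2$.

\section{Eigenvalue Statistics of Orthogonal Matrices}\label{sec:O}

Write the eigenvalues of $X\in SO(2N)$ as $e^{\pm i\theta_1},\dots,e^{\pm i\theta_N}$ with $\theta_j\in[0,\pi]$, and let $dX$ be Haar probability measure. A star on a sum means that the indices are distinct. We put $[n]=\{1,\dots,n\}$, and for $\beta=(\beta_1,\dots,\beta_n)$ and $K\subseteq[n]$ we put $\beta_K=(\beta_k)_{k\in K}$.

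Let $z(x)=(1-e^{-x})^{-1}$. The function of Mason and Snaith is
\begin{equation}\label{eq:J}
J^*(\beta)=\sum_{D\subseteq[n]}(-1)^{|D|}e^{-2N\sum_{k\in D}\beta_k}\,Q_D\sum_{\Pi}\prod_{W\in\Pi}H_D(W),
\end{equation}
where $\Pi$ runs over the set partitions of $[n]\setminus D$ and
\begin{align}
Q_D&=\prod_{k\in D}z(2\beta_k)\prod_{\substack{j,k\in D\\ j<k}}\frac{z(\beta_j+\beta_k)\,z(-\beta_j-\beta_k)}{z(\beta_j-\beta_k)\,z(\beta_k-\beta_j)},\label{eq:Q}\\
H_D(W)&=\begin{cases}
\sum_{j\in D}\Big(\frac{z'}{z}(\beta_k-\beta_j)-\frac{z'}{z}(\beta_k+\beta_j)\Big)-\frac{z'}{z}(2\beta_k)& W=\{k\},\\
\big(\frac{z'}{z}\big)'(\beta_j+\beta_k)& W=\{j,k\},\\
0&|W|\ge3.
\end{cases}\label{eq:H}
\end{align}
Here $Q_D$ is the square root appearing in \cite[Theorem 2.3]{MS}, written as a product. The function $J^*$ is symmetric, and $J^*(\emptyset)=1$. Define
\begin{equation}\label{eq:Omega}
\Omega(\beta)=\sum_{K\cup L\cup M=[n]}(2N)^{|M|}J^*(\beta_K\cup-\beta_L),
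\end{equation}
where the union is disjoint. This section is devoted to the following result.

\begin{theorem}[$n$-level density for $SO(2N)$]\label{thm:O}
Let $n,N\ge1$. Then $\Omega$ is entire, and for every integrable function $f$ on $[0,\pi]^n$,
\begin{equation}\label{eq:main}
\int_{SO(2N)}\sumd_{j_1,\dots,j_n}f(\theta_{j_1},\dots,\theta_{j_n})\,dX=\frac1{(2\pi)^n}\int_{[0,\pi]^n}\Omega(it)f(t)\,dt.
\end{equation}
\end{theorem}

This is \cite[Theorems 2.1 and 2.11]{MS}, where the proof is given for $n\le N$ and for even, periodic, holomorphic $f$. For the normalising constant see Section~\ref{sub:one}.

\subsection{A Generating Function}

For $n$-tuples $a$ and $b$ let
\begin{equation}\label{eq:Y}
Y(a;b)=\frac{\prod_{j<k}z(a_j+a_k)\prod_{j\le k}z(b_j+b_k)}{\prod_{j,k}z(a_j+b_k)}.
\end{equation}
With $w(x)=e^{Nx}$, put
\begin{equation}\label{eq:F}
G(a;b)=Y(a;b)\prod_{k}\frac{w(a_k)}{w(b_k)},\qquad F(\alpha;\beta)=\sum_{\mu\in\{\pm1\}^n}G(\mu\alpha;\beta),
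\end{equation}
where $\mu\alpha=(\mu_1\alpha_1,\dots,\mu_n\alpha_n)$. These functions are symmetric in each of their two groups of variables, and $F$ is even in each $\alpha_k$.

All three have the \emph{cancellation property}: if a variable of the first group equals a variable of the second, both may be deleted. For $Y$ and $G$ this is visible in \eqref{eq:Y}. For $F$ it follows because, when $\alpha_j=\beta_k$, the terms with $\mu_j=-1$ contain the factor $1/z(0)=0$.

We write $\partial=\partial^n/\partial\alpha_1\cdots\partial\alpha_n$. Identities between meromorphic functions of $\beta$ will be checked at generic $\beta$.

\begin{lemma}\label{lem:gen}
We have $\Omega(\beta)=\sum_{\eta\in\{\pm1\}^n}(\partial F)(\eta\beta;\eta\beta)$.
\end{lemma}

\begin{proof}
Let $\alpha^D$ be $\alpha$ with the sign of $\alpha_k$ changed for each $k\in D$. Since $w(-x)=1/w(x)$, we have $F=R\prod_k w(\alpha_k)/w(\beta_k)$, where
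\begin{equation}\label{eq:R}
R(\alpha;\beta)=\sum_{D\subseteq[n]}Y(\alpha^D;\beta)\prod_{k\in D}w(\alpha_k)^{-2}.
\end{equation}

We first show that $(\partial R)(\beta;\beta)=J^*(\beta)$. For each $k\in D$, the function $Y(\alpha^D;\beta)$ contains the factor $1/z(\beta_k-\alpha_k)$, which has value $0$ and derivative $-1$ at $\alpha_k=\beta_k$. The derivatives with $k\in D$ must fall on these factors, and they give $(-1)^{|D|}$. Write the rest of $Y(\alpha^D;\beta)$ as $e^{\varphi}$, and let $\partial_W=\prod_{k\in W}\partial/\partial\alpha_k$. At $\alpha=\beta$ we have $e^\varphi=Q_D$ by cancellation, and the logarithm of \eqref{eq:Y} gives $\partial_W\varphi=H_D(W)$ for nonempty $W\subseteq[n]\setminus D$. The chain rule, $\partial_{[n]\setminus D}\,e^\varphi=e^\varphi\sum_\Pi\prod_{W\in\Pi}\partial_W\varphi$, now yields \eqref{eq:J}.

As $R$ also has the cancellation property, the product rule gives
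\begin{equation}\label{eq:leibniz}
(\partial F)(\beta;\beta)=\sum_{M\subseteq[n]}J^*(\beta_{[n]\setminus M})\prod_{m\in M}\frac{w'}{w}(\beta_m).
\end{equation}
Replace $\beta$ by $\eta\beta$ and sum over $\eta$. The signs split $[n]\setminus M$ into $K$ and $L$. Since $w'/w$ is even, each $m\in M$ contributes $2\frac{w'}{w}(\beta_m)=2N$.
\end{proof}

\subsection{Determinant Identity}

Let $s(x)=2\sinh(x/2)$ and $\nu=N-\frac12$, and put
\begin{equation}\label{eq:K}
\mathcal K(x,y)=\sum_{\mu,\eta=\pm1}\frac{e^{\nu(\mu x-\eta y)}}{s(\mu x-\eta y)}=\frac{\sinh\nu(x-y)}{\sinh\frac12(x-y)}+\frac{\sinh\nu(x+y)}{\sinh\frac12(x+y)}.
\end{equation}

\begin{lemma}\label{lem:det}
We have $\Omega(\beta)=\det_{n\times n}\mathcal K(\beta_j,\beta_k)$.
\end{lemma}

\begin{proof}
We use Cauchy's determinant
\[
\det\frac1{u_j-v_k}=\frac{\prod_{j<k}(u_j-u_k)(v_k-v_j)}{\prod_{j,k}(u_j-v_k)}
\]
twice, once with $(u_j,v_k)=(2\cosh a_j,2\cosh b_k)$ and once with $(u_j,v_k)=(e^{a_j},e^{b_k})$. Because $2\cosh x-2\cosh y=s(x-y)s(x+y)$ and $e^x-e^y=e^{(x+y)/2}s(x-y)$, the comparison gives
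\[
C(a;b):=\det\frac1{2\cosh a_j-2\cosh b_k}=\frac{\prod_{j<k}s(a_j+a_k)s(b_j+b_k)}{\prod_{j,k}s(a_j+b_k)}\,\det\frac1{s(a_j-b_k)}.
\]
On the other hand $z(x)=e^{x/2}/s(x)$, so
\[
G(a;b)=e^{\nu\sum_k(a_k-b_k)}\frac{\prod_{j,k}s(a_j+b_k)}{\prod_{j<k}s(a_j+a_k)\prod_{j\le k}s(b_j+b_k)}.
\]
Multiplying these together,
\begin{equation}\label{eq:CG}
C(a;b)\,G(a;b)\prod_ks(2b_k)=\det\frac{e^{\nu(a_j-b_k)}}{s(a_j-b_k)}.
\end{equation}

Put $a=\mu\alpha$ and $b=\eta\beta$, and sum over all $\mu,\eta\in\{\pm1\}^n$. On the right, $\mu_j$ occurs only in row $j$ and $\eta_k$ only in column $k$, so the sums pass inside the determinant. On the left, $C$ does not depend on the signs and $s$ is odd. As $F$ is even in each $\alpha_k$, we obtain
\begin{equation}\label{eq:CPhi}
C(\alpha;\beta)\,\Phi(\alpha)\prod_ks(2\beta_k)=\det\mathcal K(\alpha_j,\beta_k),
\end{equation}
where $\Phi(\alpha)=\sum_\eta\eta_1\cdots\eta_nF(\eta\alpha;\eta\beta)$. Lemma~\ref{lem:gen} says that $\partial\Phi(\beta)=\Omega(\beta)$.

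Multiply row $k$ of the matrix defining $C(\alpha;\beta)$ by $(\alpha_k-\beta_k)s(2\beta_k)$. The new matrix is holomorphic near $\alpha=\beta$ and equals the identity there. If $U(\alpha)$ is its determinant, \eqref{eq:CPhi} reads
\[
\Phi(\alpha)=\frac{\det\mathcal K(\alpha_j,\beta_k)}{U(\alpha)}\prod_k(\alpha_k-\beta_k),\qquad U(\beta)=1.
\]
Hence $\partial\Phi(\beta)=\det\mathcal K(\beta_j,\beta_k)$.
\end{proof}

\subsection{$n$-level Density of Orthogonal Matrices}

The only fact about Haar measure that we need is the classical consequence of Weyl's integration formula and Gaudin's lemma (see \cite{Con}): the left side of \eqref{eq:main} equals
\begin{equation}\label{eq:gaudin}
\frac1{(2\pi)^n}\int_{[0,\pi]^n}f(t)\det_{n\times n}\big(S_{2N-1}(t_j-t_k)+S_{2N-1}(t_j+t_k)\big)\,dt,
\end{equation}
where $S_m(t)=\sin(mt/2)/\sin(t/2)$.

\begin{proof}[Proof of Theorem \ref{thm:O}]
The entries of the determinant in \eqref{eq:gaudin} are $\mathcal K(it_j,it_k)$, and $\mathcal K$ is entire because $2\nu$ is an integer. Both assertions now follow from Lemma~\ref{lem:det}.
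\end{proof}

\section{Eigenvalue Statistics of Symplectic Matrices}\label{sec:S}

For $USp(2N)$ the function $J^*$ is defined by \eqref{eq:J} with two changes \cite[Theorem 3.3]{MS}. In \eqref{eq:Q} the factor $z(2\beta_k)$ becomes $z(-2\beta_k)$, and in \eqref{eq:H} the term $-\frac{z'}{z}(2\beta_k)$ becomes $+\frac{z'}{z}(2\beta_k)$. We again define $\Omega$ by \eqref{eq:Omega}. The next result is \cite[Theorem 3.1]{MS}.

\begin{theorem}[$n$-level density for $USp(2N)$]\label{thm:S}
With this choice of $J^*$, Theorem~\ref{thm:O} holds with $USp(2N)$ in place of $SO(2N)$.
\end{theorem}

\begin{proof}
Replace \eqref{eq:Y} by
\begin{equation}\label{eq:YS}
Y(a;b)=\frac{\prod_{j\le k}z(a_j+a_k)\prod_{j<k}z(b_j+b_k)}{\prod_{j,k}z(a_j+b_k)}.
\end{equation}
This multiplies $Y$ by $\prod_kz(2a_k)/z(2b_k)$. It preserves the cancellation property and makes exactly the two changes above, so Lemma~\ref{lem:gen} still holds.

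Equation \eqref{eq:CG} now holds with $\nu=N+\frac12$ and with $s(2a_k)$ in place of $s(2b_k)$. Multiply it by $\prod_k\mu_k\eta_k$ before summing over the signs. This gives \eqref{eq:CPhi} with $s(2\alpha_k)$ in place of $s(2\beta_k)$, and with a minus sign between the two terms on the right of \eqref{eq:K}. The last step of Lemma~\ref{lem:det} applies as before, and gives
\[
\Omega(it)=\det\big(S_{2N+1}(t_j-t_k)-S_{2N+1}(t_j+t_k)\big).
\]
This is the determinant that appears in \eqref{eq:gaudin} when the group is $USp(2N)$ \cite{Con}.
\end{proof}

\section{$L$-functions}\label{sec:L}

\subsection{Two Families}

We consider the following families, each indexed by fundamental discriminants $d$. In both, $L_d(\frac12+x)=\psi_d(x)L_d(\frac12-x)$.

\emph{Twists of an elliptic curve.} Let $E/\mathbb Q$ have prime conductor $q$, root number $\omega_E$ and normalised coefficients $\lambda(m)$. For $d>0$ with $\chi_d(-q)\omega_E=1$, take
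\[
L_d(s)=\sum_{m\ge1}\frac{\lambda(m)\chi_d(m)}{m^s},\qquad\psi_d(x)=\Big(\frac{\sqrt q\,d}{2\pi}\Big)^{-2x}\frac{\Gamma(1-x)}{\Gamma(1+x)}.
\]

\emph{Quadratic Dirichlet $L$-functions.} For $d>1$, take
\[
L_d(s)=L(s,\chi_d),\qquad\psi_d(x)=\Big(\frac d\pi\Big)^{-x}\frac{\Gamma(\frac14-\frac x2)}{\Gamma(\frac14+\frac x2)}.
\]

Sums over $d$ run over one of these two families. In the strip $|\Re x|<\frac12$ define $w_d=\psi_d^{-1/2}$, with $w_d(0)=1$. Then $w_d(-x)=1/w_d(x)$, and
\[
Z_d(x)=w_d(x)L_d(\tfrac12+x)
\]
is even and holomorphic there.

\subsection{Grand Riemann Hypothesis}

As in \cite{MS} we assume the Grand Riemann Hypothesis (GRH). It is used for $L_d$, for $\zeta$, and in Lemma~\ref{lem:A} for the entire function $L(\mathrm{sym}^2E,s)$ \cite{Shi}. The zeros of $Z_d$ are then $\pm i\gamma_{j,d}$, where $0\le\gamma_{1,d}\le\gamma_{2,d}\le\cdots$ are listed with multiplicity. A central zero of order $2r$ is listed $r$ times.

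We need the standard consequences of GRH \cite[Section 5.7]{IK}: for every $\epsilon>0$,
\begin{equation}\label{eq:GRH}
\begin{aligned}
L_d(s)&\ll_\epsilon\big(d(2+|\Im s|)\big)^\epsilon&&(\Re s\ge\tfrac12),\\
1/L_d(s)&\ll_\epsilon\big(d(2+|\Im s|)\big)^\epsilon&&(\Re s\ge\tfrac12+\epsilon).
\end{aligned}
\end{equation}
The same bounds, without $d$, hold for $\frac{s-1}{s}\zeta(s)$ and $L(\mathrm{sym}^2E,s)$.

\subsection{Ratios Conjecture}

From now on $z(x)=\zeta(1+x)$. We define $Y$ by \eqref{eq:Y} for the elliptic family and by \eqref{eq:YS} for the Dirichlet family, and we write $Y_p$ for its Euler factor at $p$. Put $x_k=p^{-1/2-a_k}$ and $y_k=p^{-1/2-b_k}$. Let $\mathcal L_p(u)$ be $1-\lambda(p)u+u^2$ for the first family and $1-u$ for the second. The arithmetic factor is $A(a;b)=\prod_pB_p/Y_p$, where
\[
B_p=\frac1{1+1/p}\Big(\frac12\prod_k\frac{\mathcal L_p(y_k)}{\mathcal L_p(x_k)}+\frac12\prod_k\frac{\mathcal L_p(-y_k)}{\mathcal L_p(-x_k)}+\frac1p\Big).
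\]
The one exception is $p=q$ in the elliptic family, where
\[
B_q=\prod_k\frac{1-\omega_E\lambda(q)y_k}{1-\omega_E\lambda(q)x_k}.
\]
(The sign $\omega_E=\chi_d(q)$ is not shown in \cite{MS}. It plays no part in our argument.)

\begin{lemma}\label{lem:A}
The function $A$ continues holomorphically to the region $|\Re a_k|,|\Re b_k|<\frac18$, and there it is $O_\epsilon((2+|a|+|b|)^\epsilon)$. It is symmetric in each group of variables and has the cancellation property.
\end{lemma}

\begin{proof}
Symmetry and cancellation hold prime by prime. In the region $|x_k|,|y_k|\le p^{-3/8}$, so each Euler factor is holomorphic and bounded. Let
\[
\sigma_O=\sum_{j<k}x_jx_k+\sum_{j\le k}y_jy_k-\sum_{j,k}x_jy_k,
\]
and let $\sigma_S$ be the same expression with $<$ and $\le$ exchanged. The terms of odd degree in $B_p$ cancel. In the Dirichlet case $B_p$ and $Y_p$ are therefore both $1+\sigma_S+O(p^{-3/2})$, and the product converges uniformly. In the elliptic case
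\[
Y_p=1+\sigma_O+O(p^{-3/2}),\qquad B_p=1+\sigma_O+(\lambda(p)^2-1)\sigma_S+O(p^{-3/2}).
\]
So $A$ is a uniformly convergent product times the expression \eqref{eq:YS} formed with $L(\mathrm{sym}^2E,1+x)$ in place of $z(x)$; compare \cite{HKS} for $n=1$. Now apply \eqref{eq:GRH}.
\end{proof}

The following is the case of \cite[Conjectures 5.1 and 6.1]{MS} with $n$ factors above and below.

\begin{conjecture}[Conrey, Farmer and Zirnbauer \cite{CFZ}]\label{conj}
Uniformly for $|\Re\alpha_k|<\frac14$, $\frac1{\log X}\ll\Re\beta_k<\frac14$ and $\Im\alpha_k,\Im\beta_k\ll X^{1-\epsilon}$,
\[
\sum_{d\le X}\prod_{k=1}^n\frac{L_d(\frac12+\alpha_k)}{L_d(\frac12+\beta_k)}=\sum_{d\le X}R_d(\alpha;\beta)+O(X^{1/2+\epsilon}),
\]
where $R_d(\alpha;\beta)=\sum_{D\subseteq[n]}(YA)(\alpha^D;\beta)\prod_{k\in D}\psi_d(\alpha_k)$.
\end{conjecture}

\section{Zero Statistics of Elliptic Curve and Quadratic Dirichlet $L$-functions}\label{sec:Z}

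Form $Q_D$ and $H_D$ with $z(x)=\zeta(1+x)$, following Section~\ref{sec:O} for the elliptic family and Section~\ref{sec:S} for the Dirichlet family. Let $A_D(W)$ be the value of $\partial_W\log A(\alpha^D;\beta)$ at $\alpha=\beta$. (The logarithm is missing from the printed Dirichlet formula in \cite{MS}.) Put
\begin{align*}
J_d^*(\beta)&=\sum_{D\subseteq[n]}(-1)^{|D|}Q_D\,A(-\beta_D;\beta_D)\prod_{k\in D}\psi_d(\beta_k)\sum_\Pi\prod_{W\in\Pi}\big(H_D(W)+A_D(W)\big),\\
\Omega_d(\beta)&=\sum_{K\cup L\cup M=[n]}(-1)^{|M|}J_d^*(\beta_K\cup-\beta_L)\prod_{m\in M}\frac{\psi_d'}{\psi_d}(\beta_m).
\end{align*}
Our aim in this section is the following.

\begin{theorem}[$n$-level density for the two families]\label{thm:L}
Assume GRH and Conjecture~\ref{conj}. Let $f$ be even in each variable, and suppose that in some strip $|\Im t_k|<c$ it is holomorphic and $O(\prod_k(1+|t_k|)^{-2})$. Then $\Omega_d(it)$ has no singularities for real $t$, and for every $\epsilon>0$,
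\[
\sum_{d\le X}\ \sumd_{j_1,\dots,j_n}f(\gamma_{j_1,d},\dots,\gamma_{j_n,d})=\frac1{(2\pi)^n}\int_{[0,\infty)^n}f(t)\sum_{d\le X}\Omega_d(it)\,dt+O(X^{1/2+\epsilon}).
\]
\end{theorem}

This is \cite[Theorems 5.11 and 6.6]{MS}. There $f$ is assumed to decay sufficiently fast, with a reference to \cite{CS07}. We make this precise by asking for the quadratic decay of \cite{CS07} in each variable.

Define $G_d$ and $F_d$ by \eqref{eq:F}, with $YA$ in place of $Y$ and $w_d$ in place of $w$. They have the same symmetries and cancellation property as before, and the function \eqref{eq:R} becomes $R_d$. The proof of Lemma~\ref{lem:gen} applies: $z$ again has a simple pole of residue $1$ at $0$, the extra factor $A$ in $e^\varphi$ supplies $A(-\beta_D;\beta_D)$ and $A_D(W)$, and $2w_d'/w_d=-\psi_d'/\psi_d$. (The logarithm exists at generic $\beta$ because $A(0;0)=1$.) Thus
\begin{equation}\label{eq:genL}
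\Omega_d(\beta)=\sum_{\eta\in\{\pm1\}^n}(\partial F_d)(\eta\beta;\eta\beta).
\end{equation}

Fix $\delta>0$, small in terms of $n$, $c$ and $\epsilon$. Implied constants may depend on $n$, $\delta$, $f$ and $E$, but those in an exponent $O(\delta)$ depend only on $n$. We always take $|\Re\beta_k|\le\delta$, and we write
\[
h=2+\max_k|\Im\beta_k|,\qquad\mathcal R=\{x:|\Re x|\le2\delta,\ |\Im x|\le h\}.
\]
Stirling's formula gives $w_d(x)^{\pm1}\ll(dh)^{O(\delta)}$ whenever $\Re x=O(\delta)$ and $\Im x=O(h)$. With \eqref{eq:GRH} and the evenness of $Z_d$, this shows that
\begin{equation}\label{eq:P}
P_d(\alpha;\beta):=\prod_k\frac{Z_d(\alpha_k)}{Z_d(\beta_k)}\ll(dh)^{O(\delta)}\qquad(\alpha\in\mathcal R^n,\ \Re\beta_k=\delta).
\end{equation}

\subsection{Integral Formula for Distinct Zeros}

For an even holomorphic function $g$ on a narrow vertical strip, define the divided difference
\[
(T_yg)(x)=\frac{g(x)-g(y)}{\tau(x,y)},\qquad\tau(x,y)=\tan(x-y)\tan(x+y).
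\]
It is holomorphic in $(x,y)$ and even in each. If $g(y)=0$, then $T_y$ removes the pair of zeros $\pm y$ from $g$. One may think of $\tau$ as $x^2-y^2$; the tangent serves only to keep it bounded, since $|\tan x|\asymp\min(1,|x|)$ for $|\Re x|\le\frac12$.

Now let $g(\alpha_1,\dots,\alpha_n)$ be holomorphic and even in each variable. Define $\mathcal T_\beta g$ by applying $T_{\beta_k}\cdots T_{\beta_1}$ in the variable $\alpha_k$, for each $k$, and then setting $\alpha=\beta$. The result is holomorphic in $\beta$. On the boundary of $\mathcal R$ we have $|\tau(x,\beta_j)|\gg1$, so the maximum principle gives
\begin{equation}\label{eq:Tbound}
\mathcal T_\beta g\ll\max_{\mathcal R^n}|g|.
\end{equation}

We also need the bounded Vandermonde product
\[
V(\beta)=\prod_k\tan(2\beta_k)\prod_{j<k}\tau(\beta_k,\beta_j).
\]
Because $\tan(2y)(T_yg)(y)=g'(y)$, the operator $V(\beta)\mathcal T_\beta$ acts in the variable $\alpha_k$ as the functional
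\begin{equation}\label{eq:ell}
\ell_kg=(T_{\beta_{k-1}}\cdots T_{\beta_1}g)'(\beta_k)\prod_{j<k}\tau(\beta_k,\beta_j).
\end{equation}
Below, $(\delta)$ is the line $\Re x=\delta$, directed upwards.

\begin{lemma}\label{lem:int}
For each $d$,
\[
\sumd_{j_1,\dots,j_n}f(\gamma_{j_1,d},\dots,\gamma_{j_n,d})=\frac1{(2\pi i)^n}\int_{(\delta)^n}f(i\beta)\,\mathcal T_\beta\big[V(\beta)P_d(\,\cdot\,;\beta)\big]\,d\beta.
\]
\end{lemma}

\begin{proof}
We drop the subscript $d$. The integrand is $f(i\beta)\prod_k(\ell_kZ)/Z(\beta_k)$. The $k$th factor of the product depends only on $\beta_1,\dots,\beta_k$, and it is even and holomorphic in $\beta_1,\dots,\beta_{k-1}$. As in \eqref{eq:Tbound}, it is $O((dh)^{O(\delta)})$ when $\Re\beta_k=\delta$, so all the sums and integrals below converge absolutely.

Integrate over $\beta_1,\beta_2,\dots$ in turn. Suppose that the first $k-1$ integrations have produced a sum over distinct $j_1,\dots,j_{k-1}$, with $\beta_m=i\gamma_{j_m}$ for $m<k$. Then each $T_{\beta_m}$ in \eqref{eq:ell} acts on a function that vanishes at $\beta_m$. Hence
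\[
g:=T_{\beta_{k-1}}\cdots T_{\beta_1}Z=\frac{Z}{\prod_{m<k}\tau(\,\cdot\,,\beta_m)},\qquad\frac{\ell_kZ}{Z(\beta_k)}=\frac{g'}{g}(\beta_k).
\]
The zeros of $g$ are $\pm i\gamma_j$ with $j\notin\{j_1,\dots,j_{k-1}\}$. The rest of the integrand is an even holomorphic function $\phi$ of $\beta_k$. Since $\phi g'/g$ is odd,
\[
\frac1{2\pi i}\int_{(\delta)}\phi\,\frac{g'}g=\frac1{4\pi i}\Big(\int_{(\delta)}-\int_{(-\delta)}\Big)\phi\,\frac{g'}g=\sum_{j\ne j_1,\dots,j_{k-1}}\phi(i\gamma_j).
\]
As usual, the contour is closed at heights $\pm u\to\pm\infty$ at distance $\gg_d1/\log u$ from the zeros, where $g'/g\ll_d\log^2u$. This completes the $k$th integration.
\end{proof}

\subsection{The Main Term}

The Ratios Conjecture will let us replace $P_d$ by $F_d$, so we study
\[
I_d(\beta)=\mathcal T_\beta\big[V(\beta)F_d(\,\cdot\,;\beta)\big].
\]

\begin{lemma}\label{lem:hol}
The function $V(\beta)F_d(\alpha;\beta)$ is holomorphic for $|\Re\alpha_k|,|\Re\beta_k|<\frac18$. It is $O((dh)^{O(\delta)})$ for $\alpha\in\mathcal R^n$ and $|\Re\beta_k|\le\delta$. Consequently $I_d$ is holomorphic and $O((dh)^{O(\delta)})$ for $|\Re\beta_k|\le\delta$.
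\end{lemma}

\begin{proof}
In this region the poles of $Y(\mu\alpha;\beta)$ are simple, and each is cancelled by a factor of $V(\alpha)V(\beta)$. So $V(\alpha)V(\beta)F_d$ is holomorphic. Reflection in any of the hyperplanes $\alpha_k=0$, $\alpha_j=\pm\alpha_k$ preserves $F_d$ and changes the sign of $V(\alpha)$. The product therefore vanishes on these hyperplanes, and may be divided by $V(\alpha)$.

For the bound, consider the points $\alpha'=\alpha+u(1,2,\dots,n)$ with $|u|\le\delta$. By \eqref{eq:GRH}, Lemma~\ref{lem:A} and the bound for $w_d$, each term of $V(\alpha')V(\beta)F_d(\alpha';\beta)$ is $O((dh)^{O(\delta)})$. The $n^2$ factors of $V(\alpha')$ have the form $\tan(\rho+mu)$ with $m$ a nonzero integer. Choose $r\in(0,\delta]$ at distance at least $\delta/(2n^2+2)$ from all the numbers $|\rho/m|$. Then $|V(\alpha')|\gg1$ on $|u|=r$, and the maximum principle in $u$ gives the bound at $u=0$. The bound for $I_d$ follows from \eqref{eq:Tbound}.
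\end{proof}

\begin{lemma}\label{lem:sym}
We have $\sum_{\eta\in\{\pm1\}^n}I_d(\eta\beta)=\Omega_d(\beta)$.
\end{lemma}

\begin{proof}
Writing out the divided differences gives
\[
(T_{\beta_{k-1}}\cdots T_{\beta_1}g)(x)=\frac{g(x)}{\prod_{j<k}\tau(x,\beta_j)}+\sum_{m<k}r_{mk}(x)g(\beta_m),
\]
where the $r_{mk}$ are independent of $g$, and are even in $x$ and in every $\beta_j$. Hence
\begin{equation}\label{eq:expand}
\ell_kg=g'(\beta_k)+\sum_{m\le k}c_{mk}(\beta)g(\beta_m),
\end{equation}
with $c_{mk}$ odd in $\beta_k$ and even in the other variables. So for a fixed even $g$, every term of \eqref{eq:expand} is odd in $\beta_k$ and even in the other variables.

Expand $I_d$ by choosing one term of \eqref{eq:expand} for each $k$. Choosing the derivative every time gives $(\partial F_d)(\beta;\beta)$. Any other choice sets some $\alpha_k$ equal to some $\beta_m$. By the cancellation property, $F_d$ then becomes a function that does not involve $\beta_m$ and is even in each remaining $\alpha_j$. Such a contribution is therefore odd in $\beta_m$, and it disappears in the sum over $\eta$. What remains is \eqref{eq:genL}.
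\end{proof}

\subsection{$n$-level Density of Zeros}

\begin{proof}[Proof of Theorem \ref{thm:L}]
The regularity of $\Omega_d$ follows from Lemmas \ref{lem:hol} and \ref{lem:sym}.

We next bound the cost of replacing $P_d$ by $F_d$; we may suppose $\epsilon<1$. Let $\Re\beta_k=\delta$ and $\alpha\in\mathcal R^n$. Then $V(\beta)(P_d-F_d)=v_de_d$, where
\[
v_d=\prod_k\frac{w_d(\alpha_k)}{w_d(\beta_k)},\qquad e_d=V(\beta)\Big(\prod_k\frac{L_d(\frac12+\alpha_k)}{L_d(\frac12+\beta_k)}-R_d(\alpha;\beta)\Big).
\]
By \eqref{eq:P} and Lemma~\ref{lem:hol}, both factors are $O((dh)^{O(\delta)})$.

Suppose that $h\le X^{1/2}$. Then $\sum_{d\le u}e_d\ll X^{1/2+O(\delta)}$ for all $u\le X$. This is trivial for $u\le X^{1/2+\delta}$, and for larger $u$ it is Conjecture~\ref{conj}, since then $h\le u^{1-\delta}$. As a function of $d$, the weight $v_d$ is a constant times $d^\kappa$, with $\Re\kappa=O(\delta)$ and $\kappa=O(h)$. Its total variation on $[1,X]$ is therefore $O(h(Xh)^{O(\delta)})$. Using partial summation when $h\le X^{1/2}$ and the trivial bound otherwise, we find
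\[
\sum_{d\le X}V(\beta)(P_d-F_d)\ll(Xh)^{O(\delta)}\min(X^{1/2}h,X)\ll X^{1/2+\epsilon}h^{1-\epsilon/2}.
\]
In the last step we bounded the minimum by $(X^{1/2}h)^{1-\epsilon}X^\epsilon$ and took $\delta$ small.

By \eqref{eq:Tbound} the same bound holds after applying $\mathcal T_\beta$, and $f(i\beta)h^{1-\epsilon/2}$ is integrable over $(\delta)^n$. Lemma~\ref{lem:int} now gives
\[
\sum_{d\le X}\ \sumd_{j_1,\dots,j_n}f(\gamma_{j_1,d},\dots,\gamma_{j_n,d})=\sum_{d\le X}\frac1{(2\pi i)^n}\int_{(\delta)^n}f(i\beta)I_d(\beta)\,d\beta+O(X^{1/2+\epsilon}).
\]
By Lemma~\ref{lem:hol} every contour moves to the imaginary axis without meeting a pole. As $f$ is even in each variable, the term indexed by $d$ becomes
\[
\frac1{(2\pi)^n}\int_{\mathbb R^n}f(t)I_d(it)\,dt=\frac1{(2\pi)^n}\int_{[0,\infty)^n}f(t)\sum_\eta I_d(i\eta t)\,dt,
\]
and Lemma~\ref{lem:sym} finishes the proof.
\end{proof}

\section{Example Calculations}\label{sec:ex}

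We close by checking the two smallest cases against known results.

\subsection{The Case $n=1$}\label{sub:one}

For $SO(2N)$, with $z(x)=(1-e^{-x})^{-1}$, we have $J^*(\beta)=-\frac{z'}{z}(2\beta)-e^{-2N\beta}z(2\beta)$. Therefore
\[
\Omega(it)=2N+J^*(it)+J^*(-it)=2N-1+\frac{\sin(2N-1)t}{\sin t}.
\]
For $USp(2N)$ the same calculation gives $2N+1-\sin((2N+1)t)/\sin t$. In both cases $\frac1{2\pi}\int_0^\pi\Omega(it)\,dt=N$, the number of eigenangles, which confirms the constant in \eqref{eq:main}. In the arXiv version of \cite{MS} the matrix theorems are printed with $(2\pi i)^n$ for $(2\pi)^n$, and the symplectic one with an extra $2^n$ on the left. This check shows that those factors are misprints.

\subsection{The Case $n=2$}

Here $\ell_1g=g'(\beta_1)$ and $\ell_2g=g'(\beta_2)-\chi(\beta)\big(g(\beta_2)-g(\beta_1)\big)$, where
\[
\chi(\beta)=\frac2{\sin2(\beta_2-\beta_1)}+\frac2{\sin2(\beta_2+\beta_1)}.
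\]
By the cancellation property,
\[
I_d(\beta)=(\partial F_d)(\beta;\beta)-\chi(\beta)\big((\partial F_d)(\beta_1;\beta_1)-(\partial F_d)(\beta_1;\beta_2)\big).
\]
The first correction term is odd in $\beta_2$ and the second is odd in $\beta_1$, as in Lemma~\ref{lem:sym}. Since $I_d$ is regular at $\beta_2=-\beta_1$, equation \eqref{eq:leibniz} shows that $J_d^*(\beta_1,\beta_2)$ has a simple pole there, with residue
\[
(\partial F_d)(\beta_1;\beta_1)+(\partial F_d)(-\beta_1;-\beta_1)=J_d^*(\beta_1)+J_d^*(-\beta_1)-\frac{\psi_d'}{\psi_d}(\beta_1).
\]
This is the residue identity \cite[Theorem 5.4]{MS} in two variables, which here is a consequence of the proof.

\end{document}
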